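\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Disconnecting strongly regular graphs without eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cioab\u{a}, Koolen and Li proved that in a connected strongly regular graph with $\max(\lambda,\mu)\leq k/4$, the smallest disconnecting set that leaves no isolated vertex has size $2k-\lambda-2$. We give a short, self-contained proof of this theorem by counting paths of length two. It uses no eigenvalues and has no case analysis. The same counts show that the neighborhoods of edges are the only such sets of minimum size.
\end{abstract}

\section{Introduction}

A $(v,k,\lambda,\mu)$-SRG, or strongly regular graph, is a non-complete $k$-regular graph on $v$ vertices in which the number of common neighbors of two distinct vertices is $\lambda$ if they are adjacent and $\mu$ if they are not. For such a graph $G$, let $\kappa_2(G)$ be the least size of a set $S$ of vertices such that $G\setminus S$ is disconnected and has no singleton component.

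Brouwer and Mesner \cite{BM} showed in 1985 that a connected strongly regular graph has vertex-connectivity $k$, and that its minimum disconnecting sets are the neighborhoods of vertices. The neighborhood of an edge has $2k-\lambda-2$ vertices, and Brouwer \cite{Br} conjectured in 1996 that $\kappa_2(G)$ is never smaller than this. Cioab\u{a}, Kim and Koolen \cite{CKK} found infinite families of counterexamples, and verified the conjecture for several other families.

Cioab\u{a}, Koolen and Li \cite[Theorem 2.1]{CKL} proved Brouwer's Conjecture for all connected strongly regular graphs with $\max(\lambda,\mu)\leq k/4$. Their proof uses eigenvalue interlacing, the results of \cite{CKK} on conference graphs and on graphs with smallest eigenvalue $-2$, and an inspection of the remaining small parameter sets. Recently, Zhang and Li \cite[Theorem 1.1]{ZL} extended the theorem to primitive graphs with $k\geq 3$ and $\max(\lambda,\mu)<k/2$, and they showed that $\lambda<k/2$ alone is not enough. They bound the orders of the components, treating cliques separately, and substitute the result into the spectral separator inequality of Haemers \cite{H} and Helmberg, Mohar, Poljak and Rendl \cite{HMPR}. This leads to a cubic polynomial in $k,\lambda,\mu$, whose sign they determine in several cases. For $\lambda\leq 1$ they also use interlacing and the integrality of the eigenvalues.

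In Section \ref{sec:main}, we prove the theorem of Cioab\u{a}, Koolen and Li with none of these tools. The idea is to compare the smallest component with the disconnecting set itself. If the disconnecting set were too small, then counting the paths of length two that cross it would show that the component is no larger than the set. The Cauchy--Schwarz inequality rules this out. In Section \ref{sec:equality}, which is not needed for the main theorem, we determine the disconnecting sets of minimum size.

We write $N(x)$ for the set of neighbors of a vertex $x$, and $d_X(z)=|N(z)\cap X|$ for a set $X$ of vertices. If $xy$ is an edge, then $N(x)\cup N(y)$ has $2k-\lambda$ vertices, including $x$ and $y$. The other $2k-\lambda-2$ form the \emph{neighborhood of the edge}. Counting the edges between the neighbors and the non-neighbors of a vertex gives the familiar identity
\begin{equation}\label{basic}
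\mu(v-k-1)=k(k-\lambda-1).
\end{equation}
From now on, $G$ is a connected $(v,k,\lambda,\mu)$-SRG, so $\mu\geq 1$. Given a disconnecting set $S$, we let $A$ be the vertex set of a smallest component of $G\setminus S$ and $B$ the set of vertices outside $A\cup S$. The sizes of $A$, $B$ and $S$ are $a$, $b$ and $s$. Thus $a\leq b$, and all neighbors of the vertices of $A$ lie in $A\cup S$.

The proof rests on two standard counts. The first is an elementary substitute for the separator inequality \cite[Lemma 2.3]{CKK}, which has $(\lambda-\mu)^2+4(k-\mu)$ in place of $k^2$.

\begin{lemma}\label{across}
For every disconnecting set $S$, we have $4\mu ab\leq sk^2$.
\end{lemma}
\begin{proof}
A vertex of $A$ and a vertex of $B$ have exactly $\mu$ common neighbors, all of them in $S$. Since $d_A(z)+d_B(z)\leq k$ for every vertex $z$,
\[
\mu ab=\sum_{z\in S}d_A(z)d_B(z)\leq \frac{sk^2}{4}.\qedhere
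\]
\end{proof}

The second is a case of Corr\'adi's lemma \cite{Co} (see \cite[Section 2.1]{J}). That lemma is a form of the inproduct bound of Brouwer and Koolen \cite{BK}, which is applied in \cite{CKL} to the sets $N(x)\cap S$. We use the whole neighborhoods $N(x)$ instead. Related second moment counts appear in \cite[Lemma 2.2]{ZL} and in the proof of \cite[Proposition 4.4]{R}.

\begin{lemma}\label{within}
If $\max(\lambda,\mu)\leq k/4$, then for every disconnecting set $S$,
\[
4ka\leq (a+s)(a+3).
\]
The inequality is strict if $\lambda<k/4$ and $A$ contains an edge.
\end{lemma}
\begin{proof}
We have $\sum_{z\in A\cup S}d_A(z)=ka$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\frac{k^2a^2}{a+s}\leq\sum_{z\in A\cup S}d_A(z)^2=\sum_{x,y\in A}|N(x)\cap N(y)|.
\end{equation}
In the last sum, the $a$ terms with $x=y$ equal $k$ and the other $a(a-1)$ terms are at most $k/4$. Hence the sum is at most $ka(a+3)/4$. It is strictly smaller if $\lambda<k/4$ and $A$ contains an edge.
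\end{proof}

\section{Brouwer's Conjecture for $\max(\lambda,\mu)\leq k/4$}\label{sec:main}

\begin{theorem}[Cioab\u{a}, Koolen and Li \cite{CKL}]\label{main}
Every connected $(v,k,\lambda,\mu)$-SRG $G$ with $\max(\lambda,\mu)\leq k/4$ satisfies $\kappa_2(G)=2k-\lambda-2$.
\end{theorem}
\begin{proof}
Since $k\geq 4\mu\geq 4$, identity \eqref{basic} gives
\begin{equation}\label{large}
\mu(v-2k+3)=k(k-\lambda-1)-\mu(k-4)\geq k\Bigl(\frac{3k}{4}-1\Bigr)-\frac{k}{4}(k-4)=\frac{k^2}{2}.
\end{equation}

For the upper bound we argue as in \cite{ZL}. Let $xy$ be an edge. By \eqref{large}, $v\geq 4k-3>2k$, so there are vertices outside $N(x)\cup N(y)$. Each of them has at most $2\mu<k$ neighbors in $N(x)\cup N(y)$. Thus deleting the neighborhood of $xy$ disconnects $G$ and isolates no vertex, and $\kappa_2(G)\leq 2k-\lambda-2$.

For the lower bound, suppose that a disconnecting set $S$ with $s\leq 2k-\lambda-3$ leaves no singleton component. Then $A$ contains an edge, so $a+s\geq 2k-\lambda$ and $a\geq 3$. As $b\geq (v-s)/2$ and $s\leq 2k-3$, inequality \eqref{large} gives $4\mu b\geq k^2$. By Lemma \ref{across}, it follows that $a\leq s$. Now Lemma \ref{within} and $3\leq a\leq s$ yield
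\begin{equation}\label{chain}
4ka\leq (a+s)(a+3)=2a(s+3)-(a-3)(s-a)\leq 2a(s+3).
\end{equation}
Therefore $2k\leq s+3\leq 2k-\lambda$, which forces $\lambda=0$ and equality throughout \eqref{chain}. But for $\lambda=0$ the first inequality of \eqref{chain} is strict, by Lemma \ref{within}. This is a contradiction.
\end{proof}

\section{The disconnecting sets of minimum size}\label{sec:equality}

In \cite{CKL}, the minimum disconnecting sets are described for certain block graphs and Latin square graphs, but not for the graphs of Theorem \ref{main}. The same two counts describe them for these graphs.

\begin{theorem}\label{equality}
Let $G$ be a connected $(v,k,\lambda,\mu)$-SRG with $\max(\lambda,\mu)\leq k/4$. If a disconnecting set $S$ of size $2k-\lambda-2$ leaves no singleton component, then $S$ is the neighborhood of an edge.
\end{theorem}
\begin{proof}
If $a=2$, then $S$ contains the neighborhood of the edge $A$ and has the same size, so the two sets are equal. We assume that $a\geq 3$ and derive a contradiction.

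{\bf Case 1.} $\lambda\geq 1$.

Here $s\leq 2k-3$, so \eqref{chain} follows exactly as before. It gives $2k\leq s+3=2k-\lambda+1$. Hence $\lambda=1$ and equality holds throughout \eqref{chain}. By Lemma \ref{within}, $\lambda=k/4$. Thus $k=4$, $\mu=1$, $v=13$, $s=5$ and $a\leq 4$. The neighborhoods of three vertices of $A$ cover at least $12-3=9$ vertices, so $a+s\geq 9$ and $a=4$. Then $(a-3)(s-a)>0$, contrary to equality in \eqref{chain}.

{\bf Case 2.} $\lambda=0$.

Here $s=2k-2$, and \eqref{basic} gives
\[
\mu(v-s)=k(k-1)-\mu(k-3)\geq \frac{k(3k-1)}{4}\geq \frac{k^2}{2}.
\]
So again $4\mu b\geq k^2$, and $a\leq s$ by Lemma \ref{across}. Being connected, $A$ contains at least $a-1$ edges, and these contribute nothing to the last sum in \eqref{CS}. That sum is therefore at most $ka+(a-1)(a-2)k/4=k(a^2+a+2)/4$. Since $4k=2(s+2)$, inequality \eqref{CS} implies
\[
0\leq (a+s)(a^2+a+2)-2(s+2)a^2=(a-2)\bigl[a(a-1)-s(a+1)\bigr].
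\]
The right-hand side is negative because $3\leq a\leq s$.
\end{proof}

\section{Final Remarks}

The definition of $\kappa_2(G)$ in \cite{ZL} asks only that $G\setminus S$ have at least two non-singleton components. Our proofs also work for that definition. One takes $A$ to be a smallest non-singleton component, and the inequality $a\leq b$ still holds.

The constant $1/4$ is the limit of the argument in its present form. With $m=\max(\lambda,\mu)$ and $a=3$, the proof of Lemma \ref{within} gives $s+3\geq 3k^2/(k+2m)$, and this bound is at least $2k$ exactly when $m\leq k/4$. Also, \eqref{large} is an equality when $\lambda=\mu=k/4$. Our proof therefore does not cover the wider range of Zhang and Li. It would be interesting to find an equally short proof for $\max(\lambda,\mu)<k/2$.

\begin{thebibliography}{99}

\bibitem{Br} A.E. Brouwer, Spectrum and connectivity of graphs, {\em CWI Quarterly} {\bf 9} (1996), 37--40.

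\bibitem{BK} A.E. Brouwer and J.H. Koolen, The vertex-connectivity of a distance-regular graph, {\em European J. Combin.} {\bf 30} (2009), 668--673.

\bibitem{BM} A.E. Brouwer and D.M. Mesner, The connectivity of strongly regular graphs, {\em European J. Combin.} {\bf 6} (1985), 215--216.

\bibitem{CKK} S.M. Cioab\u{a}, K. Kim and J.H. Koolen, On a conjecture of Brouwer involving the connectivity of strongly regular graphs, {\em J. Combin. Theory Ser. A} {\bf 119} (2012), 904--922; arXiv:1105.0796.

\bibitem{CKL} S.M. Cioab\u{a}, J.H. Koolen and W. Li, Disconnecting strongly regular graphs, {\em European J. Combin.} {\bf 38} (2014), 1--11; arXiv:1311.5634.

\bibitem{Co} K. Corr\'adi, Problem at Schweitzer competition, {\em Mat. Lapok} {\bf 20} (1969), 159--162.

\bibitem{H} W.H. Haemers, Interlacing eigenvalues and graphs, {\em Linear Algebra Appl.} {\bf 226--228} (1995), 593--616.

\bibitem{HMPR} C. Helmberg, B. Mohar, S. Poljak and F. Rendl, A spectral approach to bandwidth and separator problems in graphs, {\em Linear and Multilinear Algebra} {\bf 39} (1995), 73--90.

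\bibitem{J} S. Jukna, {\em Extremal Combinatorics}, second edition, Springer, 2011.

\bibitem{R} F. Romaniello, Matching extensions and vertex cuts in strongly regular graphs, arXiv:2612.29559 (2026).

\bibitem{ZL} W. Zhang and G. Li, The restricted connectivity of strongly regular graphs, arXiv:2612.07164 (2026).

\end{thebibliography}

\end{document}
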